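\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=3.5cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hb}{\overline{\mathbb{H}}}
\newcommand{\SLtR}{\mathrm{SL}_2(\R)}
\newcommand{\V}{\mathbf{V}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dev}{\operatorname{dev}}
\newcommand{\tS}{\widetilde{S}}

\newtheorem{theorem}{Theorem}
\newtheorem*{thmintro}{Theorem \ref{main}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{Developed singularities and Veech groups of affine surfaces.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Duryev, Fougeron and Ghazouani showed that an affine (or dilation) surface of genus at least two has a discrete Veech group unless it is a Hopf surface. We give a short and elementary proof. It rests on a criterion: the Veech group fails to be discrete exactly when the developing map sends all the singular points into one line.
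\end{abstract}

\maketitle

\section*{Notations}

\begin{itemize}
\item $\Sigma$ is a closed, connected, oriented surface of genus $g\geq 2$, and $X$ is its universal cover;
\item $\C$ is identified with $\R^2$, and $\Hb=\{\operatorname{Im} z\geq 0\}$;
\item $\|M\|$ is the operator norm of a matrix $M$;
\item $B\subset\SLtR$ is the group of upper triangular matrices, and $B^+\subset B$ is the subgroup of index two in which the diagonal entries are positive.
\end{itemize}

\section{Introduction.}

An \textit{affine surface}, now more often called a \textit{dilation surface}, is a surface with cone points whose changes of charts are of the form $z\mapsto az+b$ with $a>0$. Directions make sense on it but lengths do not. Its \textit{Veech group} $\V(\Sigma)\subset\SLtR$ consists of the derivatives of its affine automorphisms, taken up to scale.

For translation surfaces this group is always discrete, see \cite{HS}. Affine surfaces allow a new phenomenon. The annulus $(\Hb\setminus\{0\})/(z\sim\lambda z)$ can be sheared continuously without moving its boundary, and so can any surface assembled from such annuli. These are the \textit{Hopf surfaces}. The structure theorem of Duryev, Fougeron and Ghazouani \cite[Theorem 1]{DFG} says that there is no other source of non-discreteness.

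\subsection*{Contents of the paper and results}

We give a new proof of that theorem. Let $\Delta\subset\C$ be the image, under the developing map, of the set of singular points of the universal cover.

\begin{thmintro}
For an affine surface $\Sigma$ of genus $\geq 2$, exactly one of the following holds.
\begin{enumerate}
\item $\Sigma$ is a Hopf surface and, up to a rotation, $\V(\Sigma)$ is $B^+$ or $B$.
\item $\V(\Sigma)$ is discrete.
\end{enumerate}
The first case occurs if and only if $\Delta$ is contained in a line.
\end{thmintro}

In \cite{DFG} the group of the first case is written $B^+$ where Hopf surfaces are introduced, and $B$ in the theorem. Both groups occur (Proposition \ref{sign}), so the statement there has to be read up to $\pm\Id$.

The proof has two halves. If $\Delta$ is not contained in a line, we lift automorphisms to $X$, where lengths are defined. Equicontinuity shows that suitable powers of them fix any given singular point once their derivatives are close enough to $\Id$, and three singular points then determine the derivative. If $\Delta$ is contained in a line, we cut the surface along the preimage of this line and recognise the pieces. We use only covering spaces, the Poincar\'e--Hopf formula and the classification of compact surfaces.

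\subsection*{About earlier work.}

The argument of \cite{DFG} distinguishes cases according to the directions of saddle connections. It must therefore produce saddle connections, which is delicate because a geodesic can have finite length without ending at a singular point. This is done through Veech's analysis of immersed disks that do not extend to their boundary, taken from unpublished notes completing \cite{Veech} and reproduced in an appendix of \cite{DFG}. We know of no other proof: the later papers \cite{Tahar} and \cite{Molina} quote the theorem. Here arbitrary paths between singular points take the place of saddle connections, and there is nothing to produce. Neither Veech's analysis nor any triangulation is needed.

Several ingredients are borrowed. Obtaining discreteness from two independent fixed vectors is the classical method for translation surfaces \cite{HS}, also followed in \cite{DFG}. For infinite translation surfaces, developed cone points are used by Valdez and Weitze-Schmith\"usen \cite{VW}. In the same setting, and under a completeness assumption that fails here, Przytycki, Schmith\"usen and Valdez \cite{PSV} obtain a related classification, in which the absence of contracting elements plays a role as it does in the first step of Lemma \ref{discrete}. Cutting along the developed preimage of the real line is a device from Goldman's work on projective structures \cite{Goldman}.

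\section{Affine surfaces.}

\subsection{Basics.}

We follow the conventions of \cite{DFG}.

\begin{definition}
An \textbf{affine structure} on $\Sigma$ consists of a finite set $S$ of \textbf{singular points} and an atlas on $\Sigma\setminus S$ whose transition maps are locally of the form $z\mapsto az+b$, with $a>0$ and $b\in\C$. Near each singular point the structure is required to be that of a Euclidean cone of angle $2k\pi$, for some integer $k\geq2$.
\end{definition}

The horizontal direction defines a nowhere vanishing vector field on $\Sigma\setminus S$, so $S\neq\emptyset$ by the Poincar\'e--Hopf formula. This is our only use of the assumption $g\geq2$. A \textbf{geodesic} is a curve of $\Sigma\setminus S$ that is straight in the charts, and a \textbf{saddle connection} is a geodesic with both ends in $S$.

\subsection{The developing map.}

Let $\tS\subset X$ be the preimage of $S$. It is closed and discrete, and $X\setminus\tS$ is connected and dense in $X$. The cones being Euclidean, a chart comes back to itself when continued around a singular point. Continuation of charts therefore gives a \textbf{developing map}
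$$\dev:X\longrightarrow\C,$$
unique up to composition with a map $z\mapsto az+b$, $a>0$. It is a local homeomorphism on $X\setminus\tS$. Near a singular point $p$ of angle $2k\pi$ it reads $\dev(p)+re^{i\theta}$, in polar coordinates with $\theta\in\R/2k\pi\Z$. Each deck transformation $\gamma$ satisfies $\dev\circ\gamma=a\dev+b$ for some map $z\mapsto az+b$ with $a>0$, called its \textbf{holonomy}. The set
$$\Delta=\dev(\tS)$$
is invariant under the holonomy.

Define the length of a path in $X$ to be the Euclidean length of its developed image, and let $d$ be the associated distance. Its small balls are Euclidean disks and cones, so it induces the topology of $X$. It need not be complete.

\subsection{Cylinders.}

For $\lambda>1$, a \textbf{cylinder} of factor $\lambda$ and angle $\alpha$ is the quotient by $z\mapsto\lambda z$ of a closed sector of angle $\alpha$ in the universal cover of $\C^*$. The cylinders of angle $\pi$ with horizontal boundary are
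$$C_\lambda=(\Hb\setminus\{0\})/(z\sim\lambda z)$$
and its analogue in the lower half-plane. We call them \textbf{elementary cylinders}.

\section{Examples.}\label{examples}

We use the slit construction of \cite{DFG}. Take two copies of the Hopf torus $\C^*/(z\sim 2z)$ and slit both along the segment $[1,\frac32]$. Glue the upper side of each slit to the lower side of the other by a translation. This gives an affine surface $\Sigma_1$ of genus $2$, with two singular points of angle $4\pi$. Slitting the second torus along $[-\frac32,-1]$ instead gives a surface $\Sigma_2$. In both cases the real axes cut the surface into four elementary cylinders.

\section{Veech groups.}

An \textbf{affine automorphism} of $\Sigma$ is an orientation preserving homeomorphism $f$ that preserves $S$ and is real affine in the charts. Any lift $F$ of $f$ to $X$ satisfies
\begin{equation}\label{lift}
\dev\circ F=T\circ\dev
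\end{equation}
for a real affine map $T$ of the plane, since this holds locally on the connected set $X\setminus\tS$. The linear part $M$ of $T$ is a positive multiple of a matrix of $\SLtR$ depending only on $f$, the \textbf{derivative} of $f$. The derivatives form the \textbf{Veech group} $\V(\Sigma)$; equivalently, it is the stabiliser of $\Sigma$ for the action of $\SLtR$ on the charts. It follows from \eqref{lift} that $T(\Delta)=\Delta$ and that $F$ is $\|M\|$-Lipschitz for $d$.

\subsection{Hopf surfaces.}

\begin{definition}
We call $\Sigma$ a \textbf{horizontal Hopf surface} if there is a finite union $Z\supset S$ of horizontal saddle connections and closed geodesics which cuts it into elementary cylinders. A \textbf{Hopf surface} is a rotated copy of a horizontal one.
\end{definition}

In \cite{DFG}, Hopf surfaces are obtained by gluing cylinders whose angles are multiples of $\pi$ to a ribbon graph of parallel saddle connections. The two definitions agree. A cylinder of angle $j\pi$ with horizontal boundary splits into $j$ elementary ones along closed geodesics. Conversely, regluing along the closed geodesics of $Z$ joins the elementary cylinders into chains. No chain closes up, as $\Sigma$ is not a torus, so each is a cylinder of some angle $j\pi$ attached to the graph of saddle connections.

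\begin{lemma}\label{hopf}
If $\Sigma$ is a horizontal Hopf surface, then $\Delta$ lies in a horizontal line and $\V(\Sigma)$ is $B^+$ or $B$.
\end{lemma}

\begin{proof}
The two boundary components of a lifted cylinder develop into one horizontal line, and adjacent cylinders share this line. By connectedness the whole preimage of $Z$ develops into one line, which we take to be $\R$. Thus $\Delta\subset\R$. Moreover $\Delta$ has at least two points, coming from the ends of a saddle connection of $Z$. So every map $T$ as in \eqref{lift} preserves $\R$, and $\V(\Sigma)\subset B$.

Now let $M=\left(\begin{smallmatrix}1&s\\0&t\end{smallmatrix}\right)$ with $t>0$. It fixes $\R$ pointwise, preserves both half-planes, and commutes with all the maps $z\mapsto az+b$ with $a>0$ and $b\in\R$. It therefore acts on each cylinder, trivially on the boundary, and these actions glue to a homeomorphism of $\Sigma$. In a chart that sends a piece of $Z$ into $\R$, this homeomorphism is $M$ on both sides of $Z$. So it is an affine automorphism, and its derivative $t^{-1/2}M$ is an arbitrary element of $B^+$.
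\end{proof}

The next proposition only serves to show that both groups are needed.

\begin{proposition}\label{sign}
The surfaces of Section \ref{examples} satisfy $\V(\Sigma_1)=B^+$ and $\V(\Sigma_2)=B$.
\end{proposition}

\begin{proof}
By Lemma \ref{hopf} we need only decide whether $-\Id$ is a derivative. The horizontal closed geodesics of $\Sigma_1$ are the two copies of the negative real axis. When developed, both have finite length to the right and infinite length to the left. An automorphism with derivative $-\Id$ would send them to horizontal closed geodesics with the opposite behaviour, so none exists. On $\Sigma_2$, the map that exchanges the two tori by $z\mapsto -z$ respects the gluing and has derivative $-\Id$.
\end{proof}

\subsection{Veech group dichotomy.}

\begin{theorem}\label{main}
For an affine surface $\Sigma$ of genus $\geq 2$, exactly one of the following holds.
\begin{enumerate}
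\item $\Sigma$ is a Hopf surface and, up to a rotation, $\V(\Sigma)$ is $B^+$ or $B$.
\item $\V(\Sigma)$ is discrete.
\end{enumerate}
The first case occurs if and only if $\Delta$ is contained in a line.
\end{theorem}

We treat the two possible shapes of $\Delta$ in turn.

\begin{lemma}\label{discrete}
If $\Delta$ is not contained in a line, then $\V(\Sigma)$ is discrete.
\end{lemma}

\begin{proof}
Let $A_n\to\Id$ in $\V(\Sigma)$. We must show that $A_n=\Id$ for large $n$. Fix $p\in\tS$, of angle $2k\pi$, and normalise $\dev(p)=0$. With $m=|S|!$, the matrix $A_n^m$ is the derivative of an automorphism fixing $S$ pointwise. Its lift $F_n$ fixing $p$ satisfies
$$\dev\circ F_n=M_n\circ\dev,\qquad M_n=c_nA_n^m,\quad c_n>0.$$

\smallskip
\textit{Step 1: $M_n\to\Id$.} The distance $R$ from $p$ to the non-empty set $\tS\setminus\{p\}$ is positive and finite. Since $F_n$ fixes $p$, permutes this set and is $\|M_n\|$-Lipschitz, we have $R\leq\|M_n\|R$. So $\|M_n\|\geq1$, and likewise $\|M_n^{-1}\|\geq1$. This means that
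$$\|A_n^m\|^{-1}\leq c_n\leq\|A_n^{-m}\|,$$
whence $c_n\to1$.

\smallskip
\textit{Step 2: $G_n:=F_n^k$ tends to the identity near $p$.} By Step 1, on a fixed small ball around $p$ the map $F_n$ reads, for large $n$,
$$(r,\theta)\longmapsto\big((1+o(1))\,r,\ \theta+2\pi j_n+o(1)\big).$$
The error terms are uniform, and the integer $j_n$ does not depend on the point because the punctured ball is connected. As $\theta$ is defined modulo $2k\pi$, the $k$-th iterates tend to the identity on the ball of half the radius.

\smallskip
\textit{Step 3: $G_n(x)\to x$ for every $x\in X$.} Let $U$ be the set of points where this holds. It is closed, because the $G_n$ are $2$-Lipschitz for large $n$. Let $x\in U\setminus\tS$, and choose $\delta>0$ such that $\dev$ embeds the ball of radius $3\delta$ around $x$. If $d(x,y)<\delta$, then for large $n$
$$d(G_n(y),x)\leq 2\,d(y,x)+d(G_n(x),x)<3\delta.$$
Since $\dev(G_n(y))=M_n^k\dev(y)\to\dev(y)$, we get $y\in U$. Thus $U\setminus\tS$ is open and closed in the connected set $X\setminus\tS$, and it is non-empty by Step 2. So $U$ contains $X\setminus\tS$ and, being closed, equals $X$.

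\smallskip
\textit{Conclusion.} By hypothesis there are $q_1,q_2\in\tS$ whose developed images form a basis of $\R^2$. The points $G_n(q_i)$ belong to the discrete set $\tS$ and tend to $q_i$, so they equal $q_i$ for large $n$. Then $M_n^k$ fixes a basis, which gives $M_n^k=\Id$ and $A_n^{mk}=\Id$. The map $A\mapsto A^{mk}$ is injective near $\Id$ by the inverse function theorem, so $A_n=\Id$ for large $n$.
\end{proof}

\begin{lemma}\label{line}
If $\Delta$ is contained in a line, then $\Sigma$ is a Hopf surface.
\end{lemma}

\begin{proof}
Some line containing $\Delta$ is invariant under the holonomy. Indeed, if $\Delta$ has at least two points we take the line they span. If $\Delta$ is a single point, the holonomy consists of homotheties centred there, and any line through it will do. After a rotation and a translation, this line is $\R$.

The closed set $\dev^{-1}(\R)$ is then invariant under the deck group, and it projects to a compact set $Z\supset S$. Near each of its regular points, $Z$ is a horizontal segment. Near a singular point of angle $2k\pi$, it consists of $2k$ horizontal rays, which divide the cone into half-disks. By compactness, $Z$ is a finite union of horizontal saddle connections and closed geodesics.

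Cut $\Sigma$ along $Z$ and let $P$ be one of the pieces. It is a compact oriented surface with non-empty boundary. It has no singular point or corner, since the cones have been cut into half-disks. The branches of $\dev$ give it charts in one of the two closed half-planes, say $\Hb$, which send the boundary to $\R$ and the interior off $\R$. We show that $P$ is an elementary cylinder.

The horizontal vector field on $P$ is nowhere zero and tangent to the boundary. So $\chi(P)=0$, and $P$ is an annulus. Let $\varphi:\widetilde P\to\Hb$ be its developing map, a local homeomorphism, and let $\gamma$ generate its deck group. Then $\varphi\circ\gamma=a\varphi+b$ with $a>0$ and $b\in\R$.

If $a=1$, then $\operatorname{Im}\varphi$ descends to $P$ and has a positive maximum. This is attained at an interior point, which is impossible since $\varphi$ is open there. So $a\neq1$. Translating $\varphi$ by a real number and inverting $\gamma$ if necessary, we obtain
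$$\varphi\circ\gamma=\lambda\varphi,\qquad\lambda>1.$$

The map $\varphi$ does not vanish. Indeed, a zero $x$ would lie on a boundary line of $\widetilde P$, and $\gamma x$ would be a second zero on the same line, along which $\varphi$ is strictly monotone. Hence $\varphi$ descends to a local homeomorphism $P\to C_\lambda$, which is a covering because $P$ is compact. It sends the generator $\gamma$ of $\pi_1(P)$ to a generator of $\pi_1(C_\lambda)$, so it is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\Delta$ is contained in a line, Lemmas \ref{line} and \ref{hopf} give the first case. If it is not, Lemma \ref{discrete} gives the second. The two cases exclude each other because $B^+$ is not discrete.
\end{proof}

\end{document}
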